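\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{\mathrm{cl}}}
\newcommand{\FP}{\operatorname{\mathit{FP}}}
\newcommand{\AP}{\operatorname{\mathit{AP}}}
\newcommand{\wt}{\operatorname{\mathrm{wt}}}

\allowdisplaybreaks

\begin{document}

\title{On the regularity of free paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Free paratopological group, regular space, hereditarily metacompact space, paracompact $\sigma$-space, quasi-pseudometric, quasi-prenorm}

\subjclass[2020]{Primary 22A30; secondary 54D10, 54D20, 54E15, 54H11}

\begin{abstract}
The spaces $X$ for which the free paratopological group $\FP(X)$ is $T_0$, $T_1$ or Hausdorff are known. In this paper, the higher separation axioms are studied. It is shown that the following conditions are equivalent for a compact Hausdorff space~$X$: (1)~$\FP(X)$ is regular; (2)~$\FP(X)$ is Tychonoff; (3)~the subspace of words of length at most~$4$ is regular; and (4)~$X$ is hereditarily metacompact. It is also shown that $\FP(X)$ is a paracompact $\sigma$-space if and only if $X$ is, so that $\FP(X)$ is paracompact and perfectly normal for every metrizable~$X$. For the free abelian paratopological group, regularity is characterised over all $T_1$ spaces.
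\end{abstract}

\maketitle

\section{Introduction}

The free topological group $F(X)$ on a Tychonoff space~$X$ is Hausdorff, and is therefore Tychonoff. Arhangel'skii proved that if $X$ is a paracompact $\sigma$-space, for example a metrizable space, then $F(X)$ is a paracompact $\sigma$-space (see \cite[Section~7.6]{AT}). For paratopological groups, the axioms $T_0$, $T_1$, $T_2$ and~$T_3$ are all different, and each of them raises its own problem about the free objects.

Free paratopological groups were introduced in 2003 by Romaguera, Sanchis and Tkachenko~\cite{RST}, and their separation properties were taken up there and by Pyrch and Ravsky~\cite{PR}. Elfard and Nickolas~\cite{EN} proved an analogue of Joiner's lemma and showed that $\FP(X)$ is $T_1$ exactly when $X$ is. The same holds for~$T_0$ (see Pyrch~\cite{Py} and Elfard~\cite{El2}). Banakh and Ravsky~\cite{BR} proved that Hausdorff paratopological groups are functionally Hausdorff and that regular ones are Tychonoff. It follows that $\FP(X)$ is Hausdorff exactly when $X$ is functionally Hausdorff. This leaves regularity, which to our knowledge has not been decided even for $\FP([0,1])$. Neighbourhood bases at the identity have been described \cite{El1,Lin}, but regularity requires control of the closure of a neighbourhood, to which words of unbounded length contribute.

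We prove two principal results. Theorem~\ref{compact} says that if $X$ is compact, or more generally locally compact and paracompact, then $\FP(X)$ is regular if and only if $X$ is hereditarily metacompact. Thus $\FP(X)$ is Tychonoff when $X$ is the unit interval or the double arrow space, but is not regular when $X$ is $\omega_1+1$ or $\beta\N$. Theorem~\ref{sigma} is the analogue of Arhangel'skii's theorem: $\FP(X)$ is a paracompact $\sigma$-space if and only if $X$ is. Generalised metric properties of $\FP(X)$ were studied earlier by Lin~\cite{Lin} and by Cai and Lin~\cite{CL}. The existence of a suitable network is the easy part of Theorem~\ref{sigma}, and the new assertions are regularity and paracompactness.

Both results depend on Theorem~\ref{main}, which shows that $\FP(X)$ is regular whenever the quasi-pseudometrics on~$X$ satisfy two conditions, called (C) and~(P) below. Condition~(C) is necessary, and by itself it characterises regularity of the free abelian paratopological group $\AP(X)$ (Theorem~\ref{abelian}). The abelian and non-abelian answers differ: over the Sorgenfrey line, $\AP(X)$ is Tychonoff and $\FP(X)$ is not regular. We do not obtain a characterisation of the regularity of $\FP(X)$ valid for all spaces.

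\section{Definitions and preliminaries}

Throughout, $X$ is a $T_1$ space, so that $\FP(X)$ and $\AP(X)$ are $T_1$ \cite{EN,PR}. Regular, normal, compact, locally compact and paracompact spaces are taken to be Hausdorff. A space is \textit{metacompact} if each open cover has a point-finite open refinement, and \textit{hereditarily metacompact} if all its subspaces are metacompact. A \textit{$\sigma$-space} is a regular space with a $\sigma$-locally finite network, or equivalently with a $\sigma$-discrete network of closed sets (see~\cite{Gr}).

A \textit{paratopological group} is a group with a topology, not assumed to satisfy any separation axiom, in which multiplication is jointly continuous. The (Markov) \textit{free paratopological group} $\FP(X)$ is the abstract free group $F_a(X)$ with the finest paratopological group topology for which the inclusion of~$X$ is continuous. It contains $X$ as a subspace. The group $\AP(X)$ is obtained in the same way from the free abelian group. We write $\FP_n(X)$ for the subspace of elements of reduced length at most~$n$.

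A \textit{quasi-pseudometric} on~$X$ is a function $d:X\times X\to[0,\infty)$ with $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$. We put $B_d(x,\epsilon)=\{y:d(x,y)<\epsilon\}$. We call $d$ \textit{upper semi-continuous} if each function $d(x,\cdot)$ is upper semi-continuous, and \textit{right-continuous} if each $d(x,\cdot)$ is continuous. By the triangle inequality, the first condition just says that $d(x,y)\to0$ as $y\to x$, for each~$x$.

A \textit{quasi-prenorm} on a group~$G$ with identity~$e$ is a function $N:G\to[0,\infty)$ with $N(e)=0$ and $N(gh)\le N(g)+N(h)$. If $G$ is a paratopological group, then $N$ is upper semi-continuous exactly when $N(g)\to0$ as $g\to e$. The first part of the next lemma is standard, and the second is a form of the theorem of Banakh and Ravsky~\cite{BR}.

\begin{lemma}
\label{prenorm}
Let $U$ be a neighbourhood of~$e$ in a paratopological group~$G$. Then there is an upper semi-continuous quasi-prenorm $N\le1$ on~$G$ with $\{N<1\}\subseteq U$. If $G$ is regular, then $N$ may be chosen continuous, and so $G$ is Tychonoff.
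\end{lemma}

\begin{proof}
Choose neighbourhoods $V_n$ of~$e$ with $V_0=U$ and $V_{n+1}^3\subseteq V_n$. Then $V_{n_1}\cdots V_{n_k}\subseteq U$ whenever $\sum 2^{-n_i}<1$ \cite[Lemma~1.3]{Tk}, so we may take
\[
N(g)=\inf\Bigl(\{1\}\cup\Bigl\{\sum_i 2^{-n_i}: g\in V_{n_1}\cdots V_{n_k}\Bigr\}\Bigr).
\]
If $G$ is regular, we can arrange that $\cl\{N<1\}\subseteq U$. Put $N'(g)=\inf\{r>0:g\in\cl\{N<r\}\}$. Since $\cl A\cdot\cl B\subseteq\cl(AB)$, this is a quasi-prenorm. It is lower semi-continuous by construction and upper semi-continuous because $N'\le N$, and $\{N'<1\}\subseteq U$.
\end{proof}

\begin{definition}
We consider the following conditions on~$X$.
\begin{enumerate}
\item[(C)]
For every upper semi-continuous quasi-pseudometric~$d$ on~$X$ there is a right-continuous quasi-pseudometric~$D$ such that $B_D(x,1)\subseteq B_d(x,1)$ for all $x\in X$.
\item[(P)]
For every upper semi-continuous quasi-pseudometric~$d$ on~$X$ there is a point-finite family $\mathcal G$ of open sets such that for each $x\in X$ some $G\in\mathcal G$ satisfies $x\in G\subseteq B_d(x,1)$.
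\end{enumerate}
\end{definition}

In the language of~\cite{FL}, condition (C) says that the fine quasi-uniformity of~$X$ is generated by right-continuous quasi-pseudometrics, and (P) says that it equals the point-finite covering quasi-uniformity. We will not need these reformulations.

\section{Extension of cost functions}

The Graev extension of a quasi-pseudometric \cite{RST,EN} is computed by pairing off the letters of a word without crossings and adding the distances between paired letters. It yields only locally invariant topologies. To reach the free topology, we let the cost of a pair depend on the pairs that surround it. This idea is used for free topological groups by Sipacheva~\cite{Si}; see also Tkachenko~\cite{Tk}.

\begin{definition}
A \textit{diagram} for $g\in F_a(X)$ consists of a word $x_1^{\epsilon_1}\ldots x_n^{\epsilon_n}$ representing~$g$, where $n\ge0$, $x_i\in X$ and $\epsilon_i=\pm1$, together with a partition of $\{1,\ldots,n\}$ into two-element sets, called \textit{arcs}, such that
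\begin{enumerate}
\item[(1)]
$\epsilon_i=-\epsilon_j$ for every arc $\{i,j\}$; and
\item[(2)]
no two arcs $\{i,j\}$ and $\{i',j'\}$ satisfy $i<i'<j<j'$.
\end{enumerate}
If $\beta=\{i,j\}$ is an arc with $\epsilon_i=-1$ and $\epsilon_j=1$, then its \textit{source} is $s(\beta)=x_i$ and its \textit{target} is $t(\beta)=x_j$. An arc $\{i,j\}$ \textit{encloses} an arc $\{i',j'\}$ if $i<i'<j'<j$. The \textit{depth} of~$\beta$ is the number of arcs enclosing it, and the \textit{context} $\tau(\beta)$ is the sequence of their sources, outermost first.
\end{definition}

Placing diagrams for $g$ and~$h$ side by side gives a diagram for $gh$, and does not change any context. Inverting the word in a diagram for~$g$ gives a diagram for $g^{-1}$, in which the source and target of each arc are interchanged.

The next lemma follows a diagram through cancellation. Part~(3) is what allows us to retain information about contexts.

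\begin{lemma}
\label{reduce}
Let $\mathcal D$ be a diagram for~$g$. Then there is a diagram $\mathcal R$ for~$g$ whose word is reduced, and for each arc $\gamma$ of~$\mathcal R$ there is a non-empty sequence $\beta_1,\ldots,\beta_r$ of arcs of~$\mathcal D$, called the \emph{route} of~$\gamma$, such that:
\begin{enumerate}
\item[(1)]
$s(\beta_1)=s(\gamma)$, $t(\beta_r)=t(\gamma)$ and $t(\beta_i)=s(\beta_{i+1})$ for $i<r$\textup{;}
\item[(2)]
each arc of~$\mathcal D$ occurs at most once in all the routes together\textup{;} and
\item[(3)]
if $\gamma'$ encloses~$\gamma$ in~$\mathcal R$, then each arc in the route of~$\gamma$ is enclosed in~$\mathcal D$ by some arc in the route of~$\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (1)--(3) are preserved when routes are substituted into routes. It is therefore enough to treat a single cancellation, say of the letters in positions $i$ and $i+1$.

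If $\{i,i+1\}$ is an arc, delete it and let each other arc be its own route. Otherwise there are distinct arcs $\beta=\{i,p\}$ and $\beta'=\{i+1,q\}$, and we replace them by $\gamma=\{p,q\}$. The exponents at $p$ and~$q$ are opposite. One of the cancelled letters is the target of one of $\beta,\beta'$ and the other is the source of the other. So these two arcs, in the appropriate order, form a route for~$\gamma$ satisfying~(1). Each other arc is its own route, and (2) is clear. As $\beta$ and~$\beta'$ do not cross, there are three cases.

Suppose that $p<i<i+1<q$. The remaining positions between $p$ and~$q$ lie inside $\beta$ or~$\beta'$, and so are paired among themselves. Hence we have a diagram. An arc enclosed by~$\gamma$ was enclosed by $\beta$ or~$\beta'$, and an arc enclosing~$\gamma$ enclosed both.

Suppose that $i<i+1<q<p$. The positions between $q$ and~$p$ are those inside~$\beta$ and outside~$\beta'$, so they are paired among themselves and again we have a diagram. An arc enclosed by~$\gamma$ was enclosed by~$\beta$. An arc enclosing~$\gamma$ has one end on each side of~$p$ and does not cross~$\beta$, so it enclosed $\beta$ and hence also~$\beta'$.

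The case $q<p<i<i+1$ is the mirror image of the last. Thus (3) holds in all cases.
\end{proof}

The sources and targets of the arcs in a route will be called the \textit{points} of the route.

Given a quasi-prenorm $N$ on $F_a(X)$ and $h\in F_a(X)$, define
\begin{equation}
\label{dh}
d_h(x,y)=\max\{N(h^{-1}x^{-1}yh),\,N(h^{-1}yx^{-1}h)\}.
\end{equation}
This is a quasi-pseudometric on~$X$, and it is upper semi-continuous if $N$ is upper semi-continuous on $\FP(X)$.

Suppose that a point $p(\gamma)\in X$ is assigned to each arc~$\gamma$ of a diagram. If $\gamma$ is enclosed by $\gamma_0,\ldots,\gamma_{i-1}$, listed outermost first, and $\eta_r$ is the exponent at the right-hand end of~$\gamma_r$, we put
\begin{equation}
\label{hgamma}
h(\gamma)=p(\gamma_{i-1})^{\eta_{i-1}}\cdots p(\gamma_0)^{\eta_0}.
\end{equation}
In particular, $h(\gamma)=e$ if $\gamma$ has depth~$0$.

\begin{lemma}
\label{estimate}
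For any diagram for~$g$ and any choice of the points $p(\gamma)$, we have
\[
N(g)\le\sum_\gamma\bigl(d_{h(\gamma)}(s(\gamma),p(\gamma))+d_{h(\gamma)}(p(\gamma),t(\gamma))\bigr).
\]
\end{lemma}

\begin{proof}
Let $g_\gamma$ be the subword running from one end of~$\gamma$ to the other, and write $s,t,p,h$ for $s(\gamma),t(\gamma),p(\gamma),h(\gamma)$. Let $u$ be the product, in order, of the words $g_\delta$ for the arcs~$\delta$ immediately enclosed by~$\gamma$. According as the exponent at the right-hand end of~$\gamma$ is $1$ or~$-1$, we have
\[
g_\gamma=(s^{-1}p)(p^{-1}up)(p^{-1}t)
\quad\text{or}\quad
g_\gamma=(tp^{-1})(pup^{-1})(ps^{-1}).
\]
In both cases,
\[
N(h^{-1}g_\gamma h)\le d_h(s,p)+d_h(p,t)+\sum_\delta N\bigl(h(\delta)^{-1}g_\delta h(\delta)\bigr).
\]
Since $g$ is the product of the $g_\gamma$ with $\gamma$ of depth~$0$, the result follows by induction.
\end{proof}

\begin{definition}
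A \textit{cost function} $c$ on~$X$ assigns to each finite sequence~$\tau$ of points of~$X$ a function $c_\tau:X\times X\to[0,\infty)$ such that, for every $x\in X$, we have $c_\tau(x,x)=0$ and $c_\tau(x,y)\to0$ as $y\to x$. The \textit{cost} of an arc~$\beta$ is $c_{\tau(\beta)}(s(\beta),t(\beta))$, and the cost of a diagram is the sum of the costs of its arcs. We denote by $W_c$ the set of elements of $F_a(X)$ which have a diagram of cost less than~$1$.
\end{definition}

No triangle inequality is required of~$c_\tau$. A single function on $X\times X$ with the two stated properties is regarded as a cost function independent of~$\tau$. The following description of the free topology may be compared with Elfard's~\cite{El1}.

\begin{theorem}
\label{base}
The sets $W_c$ form a base of open neighbourhoods of~$e$ in $\FP(X)$.
\end{theorem}

\begin{proof}
Given~$c$, let $N_c(g)$ be the infimum of $1$ and the costs of all diagrams for~$g$. Then $N_c$ is a quasi-prenorm and $W_c=\{N_c<1\}$. The finite intersections of the sets $\{g:N_c(h^{-1}gh)<\epsilon\}$, for $h\in F_a(X)$ and $\epsilon>0$, form a base at~$e$ for a paratopological group topology. The word $h^{-1}x^{-1}yh$ has a diagram of nested arcs whose cost is $c_\tau(x,y)$, where $\tau$ depends only on~$h$. So the inclusion of~$X$ is continuous for this topology, which is therefore coarser than the free topology. Hence $N_c$ is upper semi-continuous on $\FP(X)$ and $W_c$ is open.

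Conversely, given a neighbourhood $U$ of~$e$, take $N$ as in Lemma~\ref{prenorm}. For $\tau=(z_1,\ldots,z_n)$, let $c_\tau$ be the maximum of the functions $d_h$ with $h=z_n^{\pm1}\cdots z_1^{\pm1}$. Lemma~\ref{estimate}, with $p(\gamma)=s(\gamma)$, gives $W_c\subseteq\{N<1\}\subseteq U$.
\end{proof}

\section{Results}

We begin with the abelian case, where contexts play no part.

\begin{theorem}
\label{abelian}
The group $\AP(X)$ is regular if and only if $X$ satisfies~\textup{(C)}. If $\FP(X)$ is regular, then $X$ satisfies~\textup{(C)}.
\end{theorem}

\begin{proof}
For an upper semi-continuous quasi-pseudometric~$d$, let $V_d$ be the set of all sums $\sum(y_i-x_i)$ with $\sum d(x_i,y_i)<1$. As in Theorem~\ref{base}, this is a neighbourhood of~$0$ in $\AP(X)$.

Regard the terms of a sum $w=\sum(y_i-x_i)$ as directed edges from $x_i$ to~$y_i$. By repeatedly merging consecutive edges and deleting loops, we obtain
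\begin{equation}
\label{flow}
w=\sum_j(b_j-a_j),
\end{equation}
where no cancellation occurs and where each $a_j$ is joined to~$b_j$ by a directed path of the original edges, no edge being used twice. In particular, $y-x\in V_d$ implies $d(x,y)<1$. By Lemma~\ref{reduce}, so does $x^{-1}y\in W_d$.

If $\FP(X)$ is regular, Lemma~\ref{prenorm} gives a continuous quasi-prenorm $N$ with $\{N<1\}\subseteq W_d$, and $D(x,y)=N(x^{-1}y)$ is as required in~(C). The same argument applies to $\AP(X)$ and~$V_d$.

Now assume~(C). Let $N\le1$ be an upper semi-continuous quasi-prenorm on $\AP(X)$, and put $d(x,y)=N(y-x)$. For $k\ge1$ choose a right-continuous $D_k$ with $B_{D_k}(x,1)\subseteq B_d(x,2^{-k})$ for all~$x$. Then $D=\sum_k2^{1-k}\min\{1,D_k\}$ is a right-continuous quasi-pseudometric and $D\ge d$. It suffices to show that $N(w)<1$ for every non-zero $w\in\cl V_{2D}$.

Let $A$ be the set of points occurring in~$w$, and put
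\[
\sigma(x,y)=\max_{a\in A}|D(a,x)-D(a,y)|.
\]
Since $w+V_{2\sigma}$ meets $V_{2D}$ and $\sigma$ is symmetric, we can write $w$ as a sum of edges of two kinds, those of the first kind having total $D$-length less than $1/2$ and those of the second total $\sigma$-length less than~$1/2$. For $a\in A$, the function $D(a,\cdot)$ increases along each edge by at most its length. So \eqref{flow} gives $N(w)\le\sum_jD(a_j,b_j)<1$.
\end{proof}

\begin{lemma}
\label{net}
Suppose that $X$ satisfies \textup{(C)} and~\textup{(P)}. Let $d$ be an upper semi-continuous quasi-pseudometric and let $\epsilon>0$. Then there are a map $\pi:X\to X$, a point-finite indexed family $(G(p))_{p\in\pi(X)}$ of subsets of~$X$ and a right-continuous quasi-pseudometric~$D$ such that, for every $x\in X$,
\[
d(x,\pi(x))<\epsilon
\quad\text{and}\quad
B_D(x,1)\subseteq G(\pi(x))\subseteq B_d(\pi(x),\epsilon).
\]
\end{lemma}

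\begin{proof}
Apply (P) to $d/\epsilon$, and for each $x$ choose $G(x)\in\mathcal G$ with $x\in G(x)\subseteq B_d(x,\epsilon)$. Let $\pi$ select one representative from each class of the equivalence relation $G(x)=G(y)$. Put $d'(x,y)=0$ if every member of~$\mathcal G$ containing~$x$ contains~$y$, and $d'(x,y)=1$ otherwise. This quasi-pseudometric is upper semi-continuous because $\mathcal G$ is point-finite, and we obtain $D$ by applying (C) to~$d'$.
\end{proof}

We can now prove the theorem on which the positive results rest.

\begin{theorem}
\label{main}
If $X$ satisfies \textup{(C)} and~\textup{(P)}, then $\FP(X)$ is regular.
\end{theorem}

\begin{proof}
Let $N$ be any upper semi-continuous quasi-prenorm on $\FP(X)$. We construct a cost function~$c$ such that $N\le6$ on $\cl W_c$. Since $N$ may be multiplied by a constant, the result then follows from Lemma~\ref{prenorm} and Theorem~\ref{base}.

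\medskip
(1) We define~$c$. For $h\in F_a(X)$ and each integer $j\ge0$, apply Lemma~\ref{net} to the quasi-pseudometric $d_h$ of~\eqref{dh} with $\epsilon=2^{-j}$. Call the resulting objects $\pi_{h,j}$, $G_{h,j}(p)$ and $D_{h,j}$.

For a finite set $T\subseteq X$ and an integer $k\ge0$, put $H_0(T,k)=\{e\}$, and let $H_{i+1}(T,k)$ consist of the elements $p^{\pm1}h$ such that $h\in H_i(T,k)$ and, for some $j\le k+i$,
\[
p\in\pi_{h,j}(X)\quad\text{and}\quad G_{h,j}(p)\cap T\ne\emptyset.
\]
By point-finiteness, all these sets are finite. If $\tau$ is a sequence of length~$n$ whose set of entries is~$T$, define
\[
c_\tau(x,y)=\sup_{k\ge0}\ \max_{\substack{0\le i\le n\\ h\in H_i(T,k)}}2^{2-k}\min\{1,D_{h,k+i}(x,y)\}.
\]
For each $k$ the maximum involves finitely many functions and is at most $2^{2-k}$. Hence $c$ is a cost function.

\medskip
(2) Fix $w\in\cl W_c$ with $w\ne e$. Let $\ell$ be its reduced length, and let $A$ be the set of points occurring in its reduced form. Put
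\[
\sigma(x,y)=4\max|D_{h,j}(a,x)-D_{h,j}(a,y)|,
\]
the maximum being over $a\in A$, $0\le j\le2\ell$ and $h\in\bigcup_{i\le\ell}H_i(A,\ell)$. This is a continuous pseudometric, so $wW_\sigma$ is a neighbourhood of~$w$. Therefore $w=uv^{-1}$ for some $u\in W_c$ and $v\in W_\sigma$.

Take a diagram for~$u$ of $c$-cost less than~$1$ and a diagram for~$v$ of $\sigma$-cost less than~$1$. The first, followed by the inverse of the second, is a diagram $\mathcal D$ for~$w$. We say that its arcs are of the first and second kinds, respectively, and give them the weights
\[
\wt(\beta)=
\begin{cases}
c_{\tau(\beta)}(s(\beta),t(\beta)) & \text{for the first kind},\\
\sigma(s(\beta),t(\beta)) & \text{for the second kind}.
\end{cases}
\]
As $\sigma$ is symmetric, the total weight is less than~$2$.

Apply Lemma~\ref{reduce} to~$\mathcal D$ to obtain~$\mathcal R$. For an arc $\gamma$ of~$\mathcal R$, let
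\[
\mu(\gamma)=\sum_\delta\Bigl(\frac1\ell+\sum_{\beta\text{ in the route of }\delta}\wt(\beta)\Bigr),
\]
where $\delta$ runs over $\gamma$ and the arcs it encloses. The routes are disjoint and $\mathcal R$ has $\ell/2$ arcs, so for every $i\ge0$,
\begin{equation}
\label{level}
\sum_{\gamma\text{ of depth }i}\mu(\gamma)<3.
\end{equation}
Define the integer $k(\gamma)$ by
\[
2^{1-k(\gamma)}\le\mu(\gamma)<2^{2-k(\gamma)}.
\]
Since $1/\ell\le\mu(\gamma)<3$, we have $0\le k(\gamma)\le\ell$. Also, $k(\gamma')\le k(\gamma)$ when $\gamma'$ encloses~$\gamma$.

We now assign points to the arcs of~$\mathcal R$ by induction on depth. If $\gamma$ has depth~$i$, then $h(\gamma)$ is already determined by~\eqref{hgamma}, and we put
\begin{gather*}
j(\gamma)=k(\gamma)+i,\qquad
p(\gamma)=\pi_{h(\gamma),j(\gamma)}(s(\gamma)),\\
G_\gamma=G_{h(\gamma),j(\gamma)}(p(\gamma)).
\end{gather*}
The definition of the sets $H_i$ gives the following.
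\begin{enumerate}
\item[($*$)]
If $\gamma$ has depth~$i$, if $k\ge k(\gamma)$ and if a finite set $T$ meets $G_{\gamma'}$ for every $\gamma'$ enclosing~$\gamma$, then $h(\gamma)\in H_i(T,k)$.
\end{enumerate}
Since $s(\gamma')\in A\cap G_{\gamma'}$ for every~$\gamma'$, we have in particular $h(\gamma)\in H_i(A,\ell)$. Thus $D_{h(\gamma),j(\gamma)}$ is one of the functions used to define~$\sigma$.

\medskip
(3) We show by induction on depth that all points of the route of~$\gamma$ lie in~$G_\gamma$. Let $\gamma$ have depth~$i$, and write $k=k(\gamma)$, $a=s(\gamma)$ and $D=D_{h(\gamma),k+i}$. We claim that each arc~$\beta$ in the route of~$\gamma$ satisfies
\begin{equation}
\label{step}
D(a,t(\beta))-D(a,s(\beta))\le2^{k-2}\wt(\beta).
\end{equation}
For the second kind, this follows from the definition of~$\sigma$.

Let $\beta$ be of the first kind, and let $T$ be the set of entries of its context. By Lemma~\ref{reduce}, for each $\gamma'$ enclosing~$\gamma$ some arc in the route of~$\gamma'$ encloses~$\beta$. These $i$ arcs are distinct, so $\tau(\beta)$ has length at least~$i$. By the inductive hypothesis, their sources lie in the respective sets $G_{\gamma'}$. So $h(\gamma)\in H_i(T,k)$ by~($*$), and therefore
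\[
2^{2-k}\min\{1,D(s(\beta),t(\beta))\}\le\wt(\beta)\le\mu(\gamma)<2^{2-k}.
\]
Hence $D(s(\beta),t(\beta))\le2^{k-2}\wt(\beta)$, and \eqref{step} follows from the triangle inequality.

Adding \eqref{step} along the route, we find that each of its points~$z$ satisfies $D(a,z)\le2^{k-2}\mu(\gamma)<1$. So $z\in B_D(a,1)\subseteq G_\gamma$, completing the induction.

\medskip
(4) In particular, $t(\gamma)\in G_\gamma$. For $\gamma$ of depth~$i$, Lemma~\ref{net} now gives
\[
d_{h(\gamma)}(s(\gamma),p(\gamma))+d_{h(\gamma)}(p(\gamma),t(\gamma))
<2^{1-k(\gamma)-i}\le2^{-i}\mu(\gamma).
\]
By Lemma~\ref{estimate} and~\eqref{level}, we conclude that $N(w)\le\sum_{i\ge0}3\cdot2^{-i}=6$.
\end{proof}

In the opposite direction, words of length~$4$ already impose a covering property on~$X$.

\begin{theorem}
\label{necessary}
If $\FP_4(X)$ is regular, then every compact subspace $K$ of~$X$ is hereditarily metacompact.
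\end{theorem}

\begin{proof}
Let $(O_\alpha)_{\alpha<\kappa}$ be a well-ordered family of open subsets of~$X$. It is enough to cover $K\cap\bigcup_\alpha O_\alpha$ by a point-finite family of open sets, each contained in some~$O_\alpha$.

For $x\in X$, let $r(x)$ be the least $\alpha$ with $x\in O_\alpha$, or $\kappa$ if there is none. Each set $\{x:r(x)\le\alpha\}$ is open. Let $I=r(K)\setminus\{\kappa\}$. For $\alpha\in I$, choose $y_\alpha\in K$ with $r(y_\alpha)=\alpha$, and let $K_\alpha$ be the compact set $\{x\in K:r(x)>\alpha\}$. Define
\[
c_\tau(x,y)=
\begin{cases}
1 & \text{if $r(y)>r(x)$},\\
1 & \text{if $x\ne y=y_{r(z)}$ for an entry $z$ of $\tau$ with $r(z)\in I$},\\
0 & \text{otherwise}.
\end{cases}
\]
Since $X$ is $T_1$, this is a cost function. We claim that
\begin{equation}
\label{outside}
z^{-1}x^{-1}y_\alpha z\notin W_c
\quad\text{whenever $r(z)=\alpha\in I$ and $x\ne y_\alpha$}.
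\end{equation}
Otherwise this element has a diagram in which every arc has cost~$0$. Apply Lemma~\ref{reduce}. The displayed word is reduced, and its only diagram has an outer arc from $z$ to~$z$ and an inner arc from $x$ to~$y_\alpha$. Along the outer route $r$ does not increase, so it is constantly~$\alpha$. The inner route contains an arc with target~$y_\alpha$ and a different source. This arc is enclosed by an arc of the outer route and so has cost~$1$, a contradiction.

By regularity, there is an open neighbourhood $V$ of~$e$ in $\FP(X)$ such that the closure of $V^3\cap\FP_4(X)$ in $\FP_4(X)$ lies in~$W_c$. For $\alpha\in I$, put
\[
E_\alpha=\{z\in X:z^{-1}x^{-1}y_\alpha z\notin V\text{ for all }x\in K_\alpha\}.
\]

We show that $E_\alpha$ is a neighbourhood of each $z$ with $r(z)=\alpha$. Let $x\in K_\alpha$. By~\eqref{outside}, there is a neighbourhood $Q_x$ of~$z$ such that $z^{-1}x^{-1}y_\alpha z'\notin V^3$ and $z^{-1}z'\in V$ for all $z'\in Q_x$. There is also an open neighbourhood $R_x$ of~$x$ such that $z^{-1}x^{-1}x'z\in V$ for all $x'\in R_x$. The identity
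\[
z^{-1}x^{-1}y_\alpha z'=(z^{-1}x^{-1}x'z)\,(z^{-1}z')\,\bigl((z')^{-1}(x')^{-1}y_\alpha z'\bigr)
\]
shows that its last factor is outside~$V$ when $x'\in R_x$ and $z'\in Q_x$. Finitely many sets $R_x$ cover~$K_\alpha$, and the intersection of the corresponding sets $Q_x$ lies in~$E_\alpha$.

Next, the family $(E_\alpha)_{\alpha\in I}$ is point-finite. Suppose that $z\in E_{\alpha_n}$ for $\alpha_1<\alpha_2<\cdots$, and let $x\in K$ be a cluster point of the sequence $(y_{\alpha_n})$. Then $x\in K_{\alpha_n}$ for every~$n$. But $\{y:z^{-1}x^{-1}yz\in V\}$ is a neighbourhood of~$x$, so it contains some $y_{\alpha_n}$, contrary to $z\in E_{\alpha_n}$.

The interiors of the sets $O_\alpha\cap E_\alpha$, for $\alpha\in I$, form the required family.
\end{proof}

The next two lemmas verify (C) and~(P). They concern $X$ alone, and their methods are standard.

\begin{lemma}
\label{PtoC}
A space satisfying \textup{(P)} is hereditarily metacompact. A normal space satisfying \textup{(P)} also satisfies~\textup{(C)}.
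\end{lemma}

\begin{proof}
Given open sets $(O_\alpha)_{\alpha<\kappa}$, define $r$ as in the preceding proof. Apply (P) to the quasi-pseudometric $d$ which is $0$ when $r(y)\le r(x)$ and $1$ otherwise, and choose $G(x)\in\mathcal G$ with $x\in G(x)\subseteq B_d(x,1)$. Then $r(x)$ is the largest value of~$r$ on $G(x)$, and so is determined by that set. Hence the sets $G(x)\cap O_{r(x)}$ with $r(x)<\kappa$ form a point-finite open cover of $\bigcup_\alpha O_\alpha$. This proves the first statement.

Suppose also that $X$ is normal. We show that each open set~$O$ is the union of a point-finite family of cozero sets. Choose a point-finite open cover $(V_i)$ of~$O$ with $\cl V_i\subseteq O$, and write $J(x)=\{i:x\in V_i\}$. For non-empty finite sets $J$ of indices we define cozero sets $C_J\subseteq\bigcap_{i\in J}V_i$ by induction on~$|J|$, in such a way that each $x$ with $J(x)=J$ lies in $C_{J'}$ for some $J'\subseteq J$. The set
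\[
A_J=\{x\in O:J(x)\subseteq J\}\setminus\bigcup_{\emptyset\ne J'\subsetneq J}C_{J'}
\]
is closed in~$O$ and contained in $\bigcup_{i\in J}\cl V_i$, so it is closed in~$X$. By the inductive hypothesis, $J(x)=J$ on~$A_J$. So normality gives a cozero set $C_J$ with $A_J\subseteq C_J\subseteq\bigcap_{i\in J}V_i$. The sets $C_J$ cover~$O$, and they form a point-finite family because $x\in C_J$ implies $J\subseteq J(x)$.

Now let $d$ be any upper semi-continuous quasi-pseudometric, take $\mathcal G$ from~(P), and decompose each member of~$\mathcal G$ in this way. Altogether we obtain a point-finite family of sets $\{f_\lambda>0\}$, where each $f_\lambda:X\to[0,1]$ is continuous. Put
\[
D(x,y)=\max\bigl\{(1-f_\lambda(y)/f_\lambda(x))^+:f_\lambda(x)>0\bigr\},
\]
where $a^+=\max\{a,0\}$. Then $D\le1$ and each $D(x,\cdot)$ is continuous. If $D(x,y)<1$, then $f_\lambda(y)>0$ whenever $f_\lambda(x)>0$. In that case the triangle inequality for $x,y,z$ follows from $(1-ab)^+\le(1-a)^++(1-b)^+$ for $a,b\ge0$, and otherwise it is trivial. Finally, if $D(x,y)<1$ then $y$ lies in every member of~$\mathcal G$ containing~$x$, so $d(x,y)<1$.
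\end{proof}

In the following lemma, part~(1) uses a fragmentation argument of the kind familiar from Namioka~\cite{Na}, and part~(2) is essentially contained in Junnila's work on neighbornets~\cite{Ju}.

\begin{lemma}
\label{classes}
Condition \textup{(P)} holds if either
\begin{enumerate}
\item[(1)]
$X$ is locally compact and hereditarily metacompact, or
\item[(2)]
$X$ is a paracompact $\sigma$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be an upper semi-continuous quasi-pseudometric.

(1) Every non-empty closed set $Z\subseteq X$ has a non-empty relatively open subset on which $d<1/2$. If not, we can choose non-empty relatively open sets $Q_n\subseteq Z$ with compact closures, and points $x_n,y_n\in Q_n$, such that
\[
d(x_n,y_n)\ge1/2\quad\text{and}\quad\cl Q_{n+1}\subseteq Q_n\cap B_d(x_n,1/4).
\]
A cluster point $z$ of $(y_n)$ satisfies $d(x_n,z)<1/4$ for all~$n$ and $d(z,y_n)<1/4$ for some~$n$, which is impossible.

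Call an open set $O$ \textit{good} if it has a point-finite family of open subsets which meets the requirement of~(P) at every $x\in O$. Open subsets of good sets are good, as are unions of point-finite families of good sets. By hereditary metacompactness, the union $O$ of all good sets is therefore good. Suppose that $Z=X\setminus O$ is non-empty, and choose an open set~$Q$ meeting~$Z$ with $d<1/2$ on $Q\cap Z$. The open set
\[
G=Q\cap\bigcup_{y\in Q\cap Z}B_d(y,1/2)
\]
satisfies $x\in G\subseteq B_d(x,1)$ for all $x\in Q\cap Z$. Adding $G$ to the family for~$O$ shows that $O\cup Q$ is good, a contradiction.

(2) Let $\bigcup_{m\ge1}\mathcal N_m$ be a network, where the $\mathcal N_m$ are discrete families of closed sets, no two of which have a member in common. For $S\in\mathcal N_m$, let $E_S$ be the closure of $\{x\in S:S\subseteq B_d(x,1/3)\}$. The sets $E_S\subseteq S$ cover~$X$, and $d<2/3$ on each of them. Let $X_m$ be the union of the $E_S$ with $S\in\mathcal N_1\cup\cdots\cup\mathcal N_m$; it is closed. For each $m$ choose disjoint open sets $O_S\supseteq S$, for $S\in\mathcal N_m$, and put
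\[
G_S=(O_S\setminus X_{m-1})\cap\bigcup_{y\in E_S}B_d(y,1/3),
\]
where $X_0=\emptyset$. A point $x\in X_m\setminus X_{m-1}$ lies in at most $m$ of these sets. It also lies in $E_S$ for some $S\in\mathcal N_m$, and then $x\in G_S\subseteq B_d(x,1)$.
\end{proof}

We come to the two principal results.

\begin{theorem}
\label{compact}
Let $X$ be a compact space, or more generally a locally compact paracompact space. Then the following are equivalent.
\begin{enumerate}
\item[(1)]
The space $X$ is hereditarily metacompact.
\item[(2)]
The space $X$ satisfies~\textup{(P)}.
\item[(3)]
The group $\FP(X)$ is regular.
\item[(4)]
The group $\FP(X)$ is Tychonoff.
\item[(5)]
The subspace $\FP_4(X)$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{classes} gives (1)~$\Rightarrow$~(2). Since $X$ is normal, Lemma~\ref{PtoC} and Theorem~\ref{main} give (2)~$\Rightarrow$~(3). Lemma~\ref{prenorm} gives (3)~$\Rightarrow$~(4), and (4)~$\Rightarrow$~(5) is clear.

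(5)~$\Rightarrow$~(1): Take a locally finite cover of~$X$ by open sets with compact closures. By Theorem~\ref{necessary}, each of these sets is hereditarily metacompact. Given an open cover of a subspace~$Y$, choose a point-finite open refinement on the intersection of~$Y$ with each of them. Together these refinements form a point-finite open refinement on~$Y$.
\end{proof}

\begin{theorem}
\label{sigma}
The group $\FP(X)$ is a paracompact $\sigma$-space if and only if $X$ is a paracompact $\sigma$-space. In particular, if $X$ is metrizable then $\FP(X)$ is paracompact and perfectly normal.
\end{theorem}

\begin{proof}
Paracompact $\sigma$-spaces are perfectly normal, and the class is hereditary (see~\cite{Gr}). So only the sufficiency needs proof. Let $X$ be a paracompact $\sigma$-space. By Lemmas \ref{classes} and~\ref{PtoC} and Theorem~\ref{main}, the group $\FP(X)$ is regular.

\medskip
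(1) Take a network $\bigcup_m\mathcal N_m$ as in the proof of Lemma~\ref{classes}. Expand each $\mathcal N_m$ to a discrete family of open sets $O_S\supseteq S$. Choose continuous functions $f_S:X\to[0,1]$ vanishing off~$O_S$ with $f_S^{-1}(1)=S$. Then
\[
\rho(x,y)=\sum_{m\ge1}2^{-m}\sup_{S\in\mathcal N_m}|f_S(x)-f_S(y)|
\]
is a continuous metric on~$X$, and distinct members of~$\mathcal N_m$ are at distance at least $2^{-m}$.

For $w\in\FP(X)$, let $A(w)$ be the set of points occurring in its reduced form. For $m\ge1$, define a cost function, independent of the context, by
\[
c^{w,m}(x,y)=\frac{4\rho(x,y)}{\min\bigl(\{2^{-m}\}\cup\{\rho(x,a):a\in A(w)\setminus\{x\}\}\bigr)}.
\]
By Theorem~\ref{base}, the set $U_m(w)=wW_{c^{w,m}}$ is an open neighbourhood of~$w$. Call $w$ \textit{$m$-separated} if distinct points of $A(w)$ are at distance at least $2^{-m}$.

\medskip
(2) We claim that if $w$ is $m$-separated, $z\in\FP(X)$ is arbitrary and $U_m(w)$ meets $U_m(z)$, then
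\begin{enumerate}
\item[(i)]
each point of $A(w)$ is at distance less than $2^{-m-1}$ from some point of $A(z)$, and
\item[(ii)]
if $a^{-1}$ is a letter of the reduced form of~$w$, where $a\in X$, then $a\in A(z)$.
\end{enumerate}

We have $w^{-1}z=uv^{-1}$ with $u\in W_{c^{w,m}}$ and $v\in W_{c^{z,m}}$. So $w^{-1}z$ has a diagram of total weight less than~$2$, where an arc with source~$x$ and target~$y$ has weight $c^{w,m}(x,y)$ if it comes from~$u$ and $c^{z,m}(y,x)$ if it comes from~$v^{-1}$. The $\rho$-lengths of its arcs therefore have sum less than $2^{-m-1}$. Apply Lemma~\ref{reduce}. The source and target of each arc of~$\mathcal R$ are at distance less than $2^{-m-1}$.

The reduced form of $w^{-1}z$ is an initial segment of $w^{-1}$ followed by a final segment of~$z$. For letters of $w^{-1}$ which have been cancelled, (i) and~(ii) are clear. No arc of~$\mathcal R$ has both ends in the first segment, since an innermost such arc would join adjacent letters with opposite exponents, and hence distinct points of $A(w)$. So each letter of the first segment is paired with a letter of the second, which proves~(i).

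For~(ii), the letter $a$ of $w^{-1}$ is the target of an arc whose source $a'$ lies in $A(z)$. Suppose that $a'\ne a$. Consider the part of the route from its last visit to~$a'$ to its next visit to~$a$, and let $L>0$ be its total $\rho$-length. An arc in this part, with source~$x$ and target~$y$, satisfies
\[
0<\rho(x,a)\le L\quad\text{and}\quad0<\rho(y,a')\le L.
\]
Whether it comes from $u$ or from~$v^{-1}$, its weight is therefore at least $4\rho(x,y)/L$. The total weight is then at least~$4$, a contradiction.

\medskip
(3) By an \textit{$m$-box} we mean a formal expression $B=S_1^{\epsilon_1}\ldots S_n^{\epsilon_n}$ with $0\le n\le m$, where $S_i\in\mathcal N_1\cup\cdots\cup\mathcal N_m$ if $\epsilon_i=1$ and $S_i$ is a singleton in~$X$ if $\epsilon_i=-1$. Let $B_m$ be the set of $m$-separated reduced words $x_1^{\epsilon_1}\ldots x_n^{\epsilon_n}$ with $x_i\in S_i$, and put
\[
O_{B,m}=\bigcup_{w\in B_m}U_m(w).
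\]
By continuity of multiplication, the sets $B_m$ form a network for $\FP(X)$.

For fixed~$m$, the family $(O_{B,m})$ indexed by the $m$-boxes is locally finite. Indeed, suppose that $U_m(z)$ meets $O_{B,m}$. By~(ii), each $S_i$ with $\epsilon_i=-1$ is contained in $A(z)$. By~(i), each other $S_i$ meets $B_\rho(a,2^{-m-1})$ for some $a\in A(z)$, and such a ball meets at most one member of each of $\mathcal N_1,\ldots,\mathcal N_m$. This leaves finitely many possibilities for~$B$.

Hence the network is $\sigma$-locally finite, and $\FP(X)$ is a $\sigma$-space. Let $\mathcal U$ be an open cover of $\FP(X)$. Whenever $B_m$ lies in a member of~$\mathcal U$, choose one such member and intersect it with $O_{B,m}$. The resulting sets form a $\sigma$-locally finite open refinement of~$\mathcal U$. A regular space in which every open cover has such a refinement is paracompact \cite[Theorem~5.1.11]{En}, and the proof is complete.
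\end{proof}

We finish with some examples.

\begin{remark}
\label{ex1}
By Theorem~\ref{compact}, $\FP(X)$ is Tychonoff if $X$ is a perfectly normal compact space, such as the double arrow space, or the one-point compactification of a discrete space. It is not regular if $X$ is $\omega_1+1$, $\beta\N$ or $[0,1]^{\omega_1}$. Each of these three spaces has a countably compact subspace which is not compact, and such a subspace is not metacompact.
\end{remark}

\begin{remark}
\label{ex2}
Let $X$ be a linearly ordered set, with the intervals $(a,b]$ and $(\leftarrow,b]$ as a base. This includes $\omega_1+1$ and the Sorgenfrey line. Given an upper semi-continuous quasi-pseudometric $d\le1$, put
\[
D(x,y)=
\begin{cases}
\sup\{d(x,z):y\le z\le x\} & \text{if $y\le x$},\\
1 & \text{if $y>x$}.
\end{cases}
\]
Then $D$ is a quasi-pseudometric and $D\ge d$. If $y\le x$ and $\epsilon>0$, then $D(x,y)\le D(x,y')\le D(x,y)+\epsilon$ for all $y'$ in some basic neighbourhood of~$y$, because $d(x,\cdot)$ is upper semi-continuous. So $D$ is right-continuous, and $\AP(X)$ is Tychonoff by Theorem~\ref{abelian}. In particular, $\AP(\omega_1+1)$ is Tychonoff although $\FP(\omega_1+1)$ is not regular.
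\end{remark}

\begin{remark}
Local compactness cannot be omitted from Theorem~\ref{compact}. Let $X$ be the Sorgenfrey line, that is, $\R$ with the topology of Remark~\ref{ex2}; it is hereditarily paracompact. Enumerate the rationals as $q_1,q_2,\ldots$, and let $(y_n)$ increase strictly to a point~$o$. Let $c_\tau(x,y)=1$ if $y>x$, or if $x\ne y=y_n$ for some entry $q_n$ of~$\tau$, and let $c_\tau(x,y)=0$ otherwise. The argument for~\eqref{outside} shows that $q_n^{-1}o^{-1}y_nq_n\notin W_c$.

Suppose that $\FP_4(X)$ is regular, and choose a neighbourhood $V$ of~$e$ such that the closure of $V^2\cap\FP_4(X)$ in $\FP_4(X)$ lies in~$W_c$. For each $n$ there is an interval $J_n=(a_n,q_n]$ such that $q_n^{-1}z\in V$ and $q_n^{-1}o^{-1}y_nz\notin V^2$ for $z\in J_n$. Thus $z^{-1}o^{-1}y_nz\notin V$ for $z\in J_n$. By the Baire category theorem, some $z$ lies in infinitely many~$J_n$. This is impossible, since $z^{-1}o^{-1}y_nz\to e$.

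As the Sorgenfrey line embeds in the double arrow space, Remark~\ref{ex1} now shows that the class of spaces $X$ with $\FP(X)$ regular is not closed under subspaces.
\end{remark}

\begin{remark}
Even $\AP(X)$ can fail to be regular for compact~$X$. Let $X=(\omega_1+1)^2$. Let $d(x,y)=1$ if $y$ is on the diagonal and $x$ is not, and let $d(x,y)=0$ otherwise. Suppose that $D$ is as in~(C). For $\beta<\omega_1$, put $x_\beta=(\beta,\omega_1)$ and choose $g(\beta)<\omega_1$ with $D(x_\beta,(\beta,\alpha))<1/3$ for all $\alpha>g(\beta)$. Take a countable limit ordinal $\lambda>0$ with $g(\beta)<\lambda$ for all $\beta<\lambda$. For all sufficiently large $\beta<\lambda$ we have $D(x_\lambda,x_\beta)<1/3$, and hence $D(x_\lambda,(\beta,\lambda))<2/3$. Right-continuity gives $D(x_\lambda,(\lambda,\lambda))\le2/3$, whereas $d(x_\lambda,(\lambda,\lambda))=1$. So (C) fails.
\end{remark}

\end{document}
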